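\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Mik}{\mathrm{Mik}}
\DeclareMathOperator{\re}{Re}

\title[Damped wave equation]{A short proof of the $L^p$-$L^q$ estimates
for the damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$-$L^q$ estimates of Ikeda, Inui, Okamoto and Wakasugi for
\[
\partial_t^2u-\Delta u+\partial_tu=0,
\]
in the whole range $1\le q\le p<\infty$, $p\neq1$, and with the endpoint derivative loss
$(n-1)|\frac12-\frac1p|$.
The derivative of the symbol of the propagator with respect to $|\xi|^2$ is minus the
convolution in time of the symbol with itself.
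Hence one bound for the symbol controls all its derivatives, and no pointwise estimate of
the kernel is needed.
The time derivative and the difference from the heat flow each require one more identity.
We also prove the estimate for the free wave equation that is used at high frequency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the damped wave equation
\begin{align}\label{ldw}
\left\{\begin{array}{ll}
\partial_t^2u-\Delta u+\partial_tu=0, &(t,x)\in(0,\infty)\times\mathbb{R}^n,\\
u(0,x)=u_0(x),\ \partial_tu(0,x)=u_1(x), &x\in\mathbb{R}^n,
\end{array}\right.
\end{align}
in any dimension $n\ge1$. Let $M=M(t,\rho)$ be the smooth function determined by
\begin{align}\label{ode}
\partial_t^2M+\partial_tM+\rho M=0,\qquad M(0,\rho)=0,\quad\partial_tM(0,\rho)=1.
\end{align}
Then \eqref{ldw} is solved by $u(t)=\mathcal{D}(t)(u_0+u_1)+\partial_t\mathcal{D}(t)u_0$, where
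\[
\mathcal{D}(t):=\mathcal{F}^{-1}M(t,|\xi|^2)\mathcal{F},\qquad
M(t,\rho)=e^{-\frac t2}\,\frac{\sinh(t\sqrt{1/4-\rho})}{\sqrt{1/4-\rho}}.
\]

Matsumura \cite{Ma76} showed that for $q\le2\le p$ and sufficiently regular data in $L^q$,
the solution decays in $L^p$ at the rate of the heat flow $\mathcal{G}(t):=e^{t\Delta}$.
Some regularity is needed because high frequencies propagate as waves.
For the free wave equation, the exact loss in $L^p$ is $(n-1)|\frac12-\frac1p|$ derivatives
(see \cite{Mi80,Pe80}).
Ikeda, Inui, Okamoto and Wakasugi obtained this loss together with the parabolic rate,
without assuming $q\le2\le p$.
Our purpose is to give a simpler proof of their main theorem, which we now state.
The cut-off functions are defined in \eqref{chi}.

\begin{theorem}[$L^p$-$L^q$ estimates, {\cite[Theorem 1.1]{IIOW}}]\label{thm_lplq}
Suppose that $1\le q\le p<\infty$, $p\ne1$ and $s_1\ge s_2$. Put
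$\beta=(n-1)|\frac12-\frac1p|$ and $\delta_p=\beta+[\frac n2]+1$.
For $j=0,1$ and $t>0$,
\begin{align}\label{lplq}
\||\nabla|^{s_1}\partial_t^j\mathcal{D}(t)g\|_{L^p}
&\lesssim\langle t\rangle^{-\frac n2\left(\frac1q-\frac1p\right)-\frac{s_1-s_2}2-j}
\||\nabla|^{s_2}\chi_{\le1}(\nabla)g\|_{L^q}\\
\nonumber
&\quad+e^{-\frac t2}\langle t\rangle^{\delta_p}
\||\nabla|^{s_1}\chi_{>1}(\nabla)g\|_{H_p^{\beta+j-1}}
\end{align}
whenever the two norms on the right are finite.
\end{theorem}

Most of the work in \cite{IIOW} lies in the low frequency part.
There the derivatives of the explicit symbol are expanded with recursively defined
coefficients, and the region containing the double root $|\xi|=\frac12$ is treated separately.
The kernel is then bounded pointwise, by integration by parts with a frequency cut-off
depending on $x$.

We differentiate the equation \eqref{ode} rather than its solution.
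Duhamel's formula then gives
\begin{align}\label{key}
\partial_\rho M(t,\rho)=-\int_0^tM(t-\tau,\rho)M(\tau,\rho)\,d\tau.
\end{align}
So once we know that $|M|\lesssim e^{-ct\rho}$ for bounded $\rho$, each derivative in $\rho$
costs at most a factor $t$, as it does for the heat symbol $e^{-t\rho}$.
After parabolic scaling the low frequency symbols form a bounded set in the Schwartz class,
and Young's inequality applies.

The comparison with the heat flow takes a second kernel analysis in \cite{IIOW}, in which the
leading coefficients of two expansions are matched.
Here it follows from the exact formula \eqref{id_diff}.

\begin{theorem}[{\cite[Theorem 1.2]{IIOW}}]\label{thm_diff}
In the setting of Theorem \ref{thm_lplq}, for $t\ge1$,
\begin{align*}
\||\nabla|^{s_1}(\mathcal{D}(t)-\mathcal{G}(t))g\|_{L^p}
&\lesssim\langle t\rangle^{-\frac n2\left(\frac1q-\frac1p\right)-\frac{s_1-s_2}2-1}
\||\nabla|^{s_2}\chi_{\le1}(\nabla)g\|_{L^q}\\
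&\quad+e^{-\frac t2}\langle t\rangle^{\delta_p}
\||\nabla|^{s_1}\chi_{>1}(\nabla)g\|_{H_p^{\beta-1}}.
\end{align*}
\end{theorem}

These two theorems are the linear input for the semilinear results of \cite{IIOW},
which we do not revisit.

\begin{remark}
Estimates for $\mathcal{D}(t)-\mathcal{G}(t)$ with a wave part subtracted were found earlier:
see \cite{MaNi03,HoOg04,Ni03} for $n=1,2,3$, respectively, and \cite{Na04,SaWa17} for
higher dimensions.
Narazaki \cite{Na04} works in Fourier space and loses a small power of $t$ for some endpoint
exponents. Sakata and Wakasugi \cite{SaWa17} use explicit solution formulas, one for each parity
of $n$, and their asymptotic expansions.
Estimates like \eqref{lplq} are also stated in \cite{ChFaZh15}; see \cite[Remark 1.1]{IIOW}.

Among later works, \cite{ITW} treats $M$ as a function of the spectral parameter, as we do,
but in the range $q\le2\le p$, where no derivatives in $\rho$ are required.
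The Besov version in \cite{IIW} relies on the method of \cite{IIOW}.
We know of no earlier proof of Theorem \ref{thm_lplq} based on \eqref{key}.
\end{remark}

\begin{remark}
What we contribute is the treatment of the low frequency part through \eqref{key},
\eqref{id_dt} and \eqref{id_diff}. The tools themselves are classical.
Formula \eqref{key} is the variation of a solution with respect to a parameter, or the resolvent
identity written in the time variable.
Duhamel's formula for the heat equation is a common way to prove diffusion phenomena
(see, for example, \cite[Lemma 5.1]{SoWa}), and the scaling argument in
Proposition \ref{prop_low} is standard.

At high frequency we keep the factorization of the phase used in \cite{IIOW}.
It leads to the theorem of Miyachi and Peral, which \cite{IIOW} quotes without proof.
Thus Section 2 alone replaces \cite[Section 2]{IIOW}.
We also prove the theorem of Miyachi and Peral, so that no estimate for a wave or heat equation
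is taken on trust.
\end{remark}

Section 2 contains the proofs of Theorems \ref{thm_lplq} and \ref{thm_diff}.
The free wave equation is treated in Appendix \ref{app}.

We close the introduction with notation.
We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $N=[\frac n2]+1$.
The constants implicit in $\lesssim$ and $\sim$ are independent of $t$, of the frequency and of
the data.
The Fourier transform $\mathcal{F}f=\hat f$ is unitary, with kernel $(2\pi)^{-n/2}e^{-ix\xi}$.
We set $m(\nabla)=\mathcal{F}^{-1}m(\xi)\mathcal{F}$ and
$\|f\|_{H^s_p}=\|\langle\nabla\rangle^sf\|_{L^p}$.
As usual $|\nabla|^{s_1}=|\nabla|^{s_1-s_2}|\nabla|^{s_2}$; the sign of $s_2$ plays no role.
Fix $\chi\in C_0^\infty(\mathbb{R})$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
\begin{align}\label{chi}
\chi_{\le1}(\xi):=\chi(|\xi|),\qquad\chi_{>1}(\xi):=1-\chi(|\xi|).
\end{align}
Convolution in time is denoted by $(F\star G)(t)=\int_0^tF(t-\tau)G(\tau)\,d\tau$.
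Finally, we call $m\in C^N(\mathbb{R}^n\setminus\{0\})$ a Mikhlin symbol if
\[
\|m\|_{\Mik}:=\max_{|\alpha|\le N}\sup_{\xi\ne0}|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|<\infty.
\]
Mikhlin's theorem \cite[Chapter VI, \S4.4]{St93} states that
$\|m(\nabla)f\|_{L^p}\lesssim\|m\|_{\Mik}\|f\|_{L^p}$ for $1<p<\infty$.

\section{Proof of the $L^p$-$L^q$ estimates}

We write $g=\chi_{\le1}(\nabla)g+\chi_{>1}(\nabla)g$ and estimate the two contributions in turn.
For the first, we use the following classes.
Given $a\in\mathbb{R}$, let $\Sigma_a$ be the vector space of smooth functions $F(t,\rho)$ for
which there is $c>0$ such that, for every integer $k\ge0$,
\begin{align}\label{class}
|\partial_\rho^kF(t,\rho)|\le C_k\langle t\rangle^{k-a}e^{-ct\rho}
\qquad(t\ge0,\ 0\le\rho\le8).
\end{align}

\subsection{$L^p$-$L^q$ estimates for the propagator}

We begin by showing that $M\in\Sigma_0$.

\begin{proposition}\label{prop_symbol}
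For $t\ge0$, $0\le\rho\le8$ and every integer $k\ge0$,
\begin{align}\label{symbol}
|\partial_\rho^kM(t,\rho)|\le4^{k+1}t^ke^{-t\rho/32}.
\end{align}
\end{proposition}

\begin{proof}
The characteristic roots $\lambda_\pm=-\frac12\pm\sqrt{1/4-\rho}$ of \eqref{ode} satisfy
\[
\re\lambda_-\le-\tfrac12,\qquad\re\lambda_+\le-\min\{\rho,\tfrac12\}\le-\tfrac{\rho}{32}.
\]
Whether or not they coincide, we have $M=e^{\lambda_+t}\star e^{\lambda_-t}$.
Since $\rho/32\le1/4$,
\[
|M(t,\rho)|\le\int_0^te^{-(t-\tau)\rho/32}e^{-\tau/2}\,d\tau\le4e^{-t\rho/32}.
\]
Let $k\ge1$. Differentiating \eqref{ode} in $\rho$ gives
$(\partial_t^2+\partial_t+\rho)\partial_\rho^kM=-k\,\partial_\rho^{k-1}M$ with zero initial data.
Hence $\partial_\rho^kM=-k\,M\star\partial_\rho^{k-1}M$ by Duhamel's formula, and by induction
\[
|\partial_\rho^kM(t,\rho)|\le4^{k+1}e^{-t\rho/32}\int_0^tk\tau^{k-1}\,d\tau
=4^{k+1}t^ke^{-t\rho/32}.\qedhere
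\]
\end{proof}

Scaling turns bounds of this kind into decay estimates.

\begin{proposition}\label{prop_low}
If $F\in\Sigma_a$, $1\le q\le p\le\infty$ and $s_1\ge s_2$, then for $t\ge0$,
\[
\||\nabla|^{s_1}F(t,-\Delta)\chi_{\le1}(\nabla)g\|_{L^p}
\lesssim\langle t\rangle^{-\frac n2\left(\frac1q-\frac1p\right)-\frac{s_1-s_2}2-a}
\||\nabla|^{s_2}\chi_{\le1}(\nabla)g\|_{L^q}.
\]
\end{proposition}

\begin{proof}
Put $T=\langle t\rangle$ and $s=s_1-s_2$.
Since $1\le T\le t+1$ and $\rho\le8$ in \eqref{class}, each derivative of
$y\mapsto T^aF(t,y/T)\chi(y/(4T))$ is $O(e^{-cy})$ on $[0,\infty)$, uniformly in $t$.
Therefore the functions
\[
\phi_t(\eta):=T^aF\Big(t,\frac{|\eta|^2}{T}\Big)\chi\Big(\frac{|\eta|^2}{4T}\Big)\qquad(t\ge0)
\]
form a bounded set in $\mathcal{S}(\mathbb{R}^n)$.

It follows that $K_t:=\mathcal{F}^{-1}[|\eta|^s\phi_t]$ is bounded in $L^1\cap L^\infty$.
Only the $L^1$ bound for $s>0$ needs an argument.
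The part $|\eta|^s\chi_{>1}\phi_t$ is bounded in $\mathcal{S}$.
For the other part it suffices that $\mathcal{F}^{-1}[|\eta|^s\chi_{\le1}]\in L^1$.
This holds because
\[
|\eta|^s\chi_{\le1}(\eta)=\sum_{l=0}^\infty2^{-ls}\zeta(2^l\eta),\qquad
\zeta(\eta):=|\eta|^s\big(\chi(|\eta|)-\chi(2|\eta|)\big)\in C_0^\infty(\mathbb{R}^n),
\]
and $\|\mathcal{F}^{-1}[\zeta(2^l\cdot)]\|_{L^1}$ does not depend on $l$.

For $|\xi|\le2$ we have $|\xi|^sF(t,|\xi|^2)=T^{-a-\frac s2}\widehat{K_t}(\sqrt T\xi)$.
So the function to be estimated is the convolution of $|\nabla|^{s_2}\chi_{\le1}(\nabla)g$ with
$(2\pi T)^{-\frac n2}T^{-a-\frac s2}K_t(\cdot/\sqrt T)$.
The $L^r$ norm of this kernel is $O(T^{-\frac n2(1-\frac1r)-\frac s2-a})$, and we conclude by
Young's inequality with $1-\frac1r=\frac1q-\frac1p$.
\end{proof}

We turn to the high frequency part.
Fix $\psi\in C^\infty(\mathbb{R}^n)$ with $\psi=0$ for $|\xi|\le\frac34$ and $\psi=1$ for
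$|\xi|\ge1$, so that $\psi\chi_{>1}=\chi_{>1}$.

\begin{proposition}\label{prop_high}
For $1<p<\infty$, $j=0,1$ and $t\ge0$,
\[
\|\partial_t^j\mathcal{D}(t)\psi(\nabla)f\|_{L^p}
\lesssim e^{-\frac t2}\langle t\rangle^{\beta+N}\|f\|_{H_p^{\beta+j-1}}.
\]
\end{proposition}

As in \cite{IIOW}, we deduce this from the following theorem, whose proof is given in
Appendix \ref{app}.

\begin{theorem}[Miyachi \cite{Mi80}, Peral \cite{Pe80}]\label{thm_wave}
For $1<p<\infty$, $\beta=(n-1)|\frac12-\frac1p|$ and $t\in\mathbb{R}$,
\[
\|e^{it|\nabla|}f\|_{L^p}\lesssim\langle t\rangle^\beta\|f\|_{H^\beta_p}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop_high}]
For $|\xi|\ge\frac34$ put $\omega=\sqrt{|\xi|^2-1/4}$. Then
\[
\psi(\xi)\,\partial_t^jM(t,|\xi|^2)
=e^{-\frac t2}\sum_\pm m_\pm(t,\xi)\,e^{\pm it|\xi|}\langle\xi\rangle^{j-1},
\]
where
\[
m_\pm(t,\xi):=\pm\psi(\xi)\,
\frac{(-\frac12\pm i\omega)^j\langle\xi\rangle^{1-j}}{2i\omega}\,e^{\pm it(\omega-|\xi|)}.
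\]
On the support of $\psi$ we have $\omega\sim|\xi|$ and
$|\partial^\alpha\omega|\lesssim|\xi|^{1-|\alpha|}$.
Hence both the fraction above and the real function $\omega-|\xi|=-\frac14(\omega+|\xi|)^{-1}$
have derivatives of order $\alpha$ bounded by $C_\alpha|\xi|^{-|\alpha|}$.
Thus $\|m_\pm(t,\cdot)\|_{\Mik}\lesssim\langle t\rangle^N$, and it remains to apply
Mikhlin's theorem and Theorem \ref{thm_wave}.
\end{proof}

Proposition \ref{prop_low} with $F=M$ and Proposition \ref{prop_high} with
$f=|\nabla|^{s_1}\chi_{>1}(\nabla)g$ prove \eqref{lplq} for $j=0$.

\subsection{$L^p$-$L^q$ estimates for the time derivative}

The same two propositions give \eqref{lplq} for $j=1$ once we know that
$\partial_tM\in\Sigma_1$. Note first that
\begin{align}\label{gain}
F\in\Sigma_a\quad\Longrightarrow\quad\rho F\in\Sigma_{a+1},
\end{align}
because $\partial_\rho^k(\rho F)=\rho\,\partial_\rho^kF+k\,\partial_\rho^{k-1}F$ and
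$\rho e^{-ct\rho/2}\lesssim\langle t\rangle^{-1}$ for $0\le\rho\le8$.
Solving \eqref{ode} as a first order equation for $\partial_tM$, we find
\begin{align}\label{id_dt}
\partial_tM=e^{-t}-\rho\,(e^{-t}\star M).
\end{align}
For $0\le\rho\le8$ we have $e^{-t}\le e^{-3t/4}e^{-t\rho/32}$.
This shows that $e^{-t}\in\Sigma_1$ and, with \eqref{symbol}, that $e^{-t}\star M\in\Sigma_0$.
Hence $\partial_tM\in\Sigma_1$ by \eqref{gain}, and Theorem \ref{thm_lplq} is proved.\qed

\subsection{$L^p$-$L^q$ estimates for the difference from the heat flow}

It remains to prove Theorem \ref{thm_diff}. Let $E(t,\rho)=e^{-t\rho}$.
By \eqref{ode}, the function $v=\partial_tM+(1-\rho)M$ satisfies
$\partial_tv+\rho v=-\rho^2M$ and $v(0)=1$.
Therefore $v=E-\rho^2(E\star M)$, that is,
\begin{align}\label{id_diff}
M-E=\rho M-\partial_tM-\rho^2(E\star M).
\end{align}
Both $E$ and $M$ obey \eqref{symbol}, so Leibniz' rule gives
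$|\partial_\rho^k(E\star M)|\le C_kt^{k+1}e^{-t\rho/32}$.
Thus $E\star M\in\Sigma_{-1}$.
By \eqref{gain} and the previous subsection, all three terms on the right of \eqref{id_diff}
belong to $\Sigma_1$.
Proposition \ref{prop_low} now bounds the low frequency part.

At high frequency, $\mathcal{D}(t)$ is covered by Proposition \ref{prop_high}.
As for $\mathcal{G}(t)$, if $t\ge1$, $|\xi|\ge\frac34$ and $|\alpha|\le N$, then
\[
|\xi|^{|\alpha|}\big|\partial^\alpha\big(\psi(\xi)\langle\xi\rangle^{1-\beta}e^{-t|\xi|^2}\big)\big|
\lesssim(t|\xi|^2)^{N+1}e^{-t|\xi|^2}\lesssim e^{-\frac89t|\xi|^2}\le e^{-\frac t2}.
\]
Mikhlin's theorem gives
$\|\mathcal{G}(t)\psi(\nabla)f\|_{L^p}\lesssim e^{-t/2}\|f\|_{H_p^{\beta-1}}$,
and we take $f=|\nabla|^{s_1}\chi_{>1}(\nabla)g$.\qed

\appendix
\section{}\label{app}

Here we prove Theorem \ref{thm_wave}.
The plan is the classical one of an endpoint bound followed by complex interpolation
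\cite{FeSt72,Mi80,Pe80}.
The comparison of the wave multiplier with spherical means is also classical.
The one asymptotic formula that it requires is read off from the normal form of Bessel's equation.

We use two general results.
\begin{itemize}
\item[(A)] (Endpoint form of Mikhlin's theorem,
\cite[Chapter IV, \S4.1 and Chapter VI, \S4.4]{St93}.)
For $f\in L^2\cap L^\infty$, we have
$\|m(\nabla)f\|_{\mathrm{BMO}}\lesssim\|m\|_{\Mik}\|f\|_{L^\infty}$.
\item[(B)] (Fefferman--Stein interpolation, \cite{FeSt72}, \cite[Chapter IV, \S5.2]{St93}.)
Let $T_z$, $0\le\re z\le1$, be uniformly bounded operators on $L^2$, weakly continuous in $z$ on
the strip and weakly holomorphic in its interior.
Suppose that $\|T_{1+i\tau}f\|_{\mathrm{BMO}}\le C\|f\|_{L^\infty}$ for all $\tau\in\mathbb{R}$
and $f\in L^2\cap L^\infty$.
Then $T_{1-2/p}$ is bounded on $L^p$ for $2\le p<\infty$.
\end{itemize}
Put $\kappa=\frac{n-1}2$.

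\begin{lemma}\label{lem_sphere}
There are finitely many Mikhlin symbols $b_l$ and finite complex measures $\mu_l$ such that
$e^{i|\xi|}\langle\xi\rangle^{-\kappa}=\sum_lb_l(\xi)\widehat{\mu_l}(\xi)$ for $\xi\neq0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the surface measure of the unit sphere ($\sigma=\delta_1+\delta_{-1}$ if $n=1$),
and write $\hat\sigma(\xi)=J(|\xi|)$. The function $J$ is real and $J(0)>0$.
Since $\Delta\hat\sigma+\hat\sigma=0$, the function $y(r)=r^\kappa J(r)$ is a nontrivial real
solution of
\[
y''+y=Vy\quad(r>0),\qquad V(r):=\kappa(\kappa-1)r^{-2}.
\]
Set $w=e^{-ir}(y'+iy)$. Then $w(1)\ne0$ and $w'=e^{-ir}Vy$, so $|w'|\le|V||w|$.
As $V$ is integrable on $[1,\infty)$, Gronwall's inequality, applied in both directions, gives
$|w(r)|\sim|w(1)|$ there.
Hence $y$ and $y'$ are bounded on $[1,\infty)$, and by the equation so is each higher derivative.
Moreover $w(r)=A+O(r^{-1})$ for some $A\ne0$.

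The function $h=e^{ir}(A-w)$ is $O(r^{-1})$ and satisfies $h'=ih-Vy$.
By induction each of its derivatives is $O(r^{-1})$ on $[1,\infty)$.
Dividing $Ae^{ir}=y'+iy+h$ by $r^\kappa$, we obtain
\begin{align}\label{asym}
Ae^{ir}r^{-\kappa}=J'(r)+\Big(i+\frac\kappa r\Big)J(r)+r^{-\kappa}h(r).
\end{align}
Here $J(|\xi|)=\hat\sigma(\xi)$ and
$J'(|\xi|)=\sum_{k=1}^n\frac{\xi_k}{|\xi|}\mathcal{F}[-ix_k\sigma](\xi)$.
The function $R(\xi)=\chi_{>1}(\xi)|\xi|^{-\kappa}h(|\xi|)$ and each of its derivatives are
$O(\langle\xi\rangle^{-\frac{n+1}2})$, hence square integrable.
Thus $\langle x\rangle^n\mathcal{F}^{-1}R\in L^2$, and so $\mathcal{F}^{-1}R\in L^1$.

Now take $r=|\xi|$ in \eqref{asym} and multiply by
$A^{-1}\chi_{>1}(\xi)|\xi|^\kappa\langle\xi\rangle^{-\kappa}$.
Since $|\xi|^\kappa\langle\xi\rangle^{-\kappa}$, $\xi_k/|\xi|$, $\chi_{>1}$ and $\chi_{>1}/|\xi|$
are Mikhlin symbols, this writes $\chi_{>1}e^{i|\xi|}\langle\xi\rangle^{-\kappa}$ in the required
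form.
The remaining part $\chi_{\le1}e^{i|\xi|}\langle\xi\rangle^{-\kappa}$ is itself a Mikhlin symbol,
and we pair it with a Dirac mass at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_wave}]
By Plancherel's theorem, the operators
$T_z=e^{z^2}e^{i|\nabla|}\langle\nabla\rangle^{-\kappa z}$ satisfy the $L^2$ hypotheses of (B).
Convolution with a finite measure is bounded on $L^2$ and on $L^\infty$.
So for $f\in L^2\cap L^\infty$, Lemma \ref{lem_sphere} and (A) give
\begin{align*}
\|T_{1+i\tau}f\|_{\mathrm{BMO}}
&\lesssim e^{-\tau^2}\sum_l\|\langle\xi\rangle^{-i\kappa\tau}b_l\|_{\Mik}\|\mu_l*f\|_{L^\infty}\\
&\lesssim e^{-\tau^2}\langle\tau\rangle^N\|f\|_{L^\infty}\lesssim\|f\|_{L^\infty}.
\end{align*}
For $2\le p<\infty$ we have $\kappa(1-\frac2p)=\beta$, so (B) shows that
$e^{i|\nabla|}\langle\nabla\rangle^{-\beta}$ is bounded on $L^p$.
This operator is its own transpose, and $\beta$ is the same for $p$ and its dual exponent.
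Hence the bound also holds for $1<p<2$.

By dilation and complex conjugation, $e^{it|\nabla|}\langle t\nabla\rangle^{-\beta}$ is bounded on
$L^p$ uniformly in $t\in\mathbb{R}$.
Finally $\|\langle t\xi\rangle^\beta\langle\xi\rangle^{-\beta}\|_{\Mik}\lesssim\langle t\rangle^\beta$,
and Mikhlin's theorem gives the stated estimate.
\end{proof}

\end{document}
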